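\documentclass{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\eq}{\end{equation}}
\newcommand{\w}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\MS}{\overline{\rm MS}}

\begin{document}

\begin{center}
{\LARGE Light-Cone Ladders and Meson Regge\\[2mm] Trajectories without a Cut-Off}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{8mm}

\begin{abstract}
We extend the small-$x$ ladder relations of large-$N$ QCD to all orders in the
coupling and remove their transverse cut-off. A factorization property of planar
graphs, combined with renormalizability, gives a second-order differential
equation in the quark mass. The zeros of its solution are the Regge poles. When
one quark is heavy, or the momentum transfer is large, the vector and axial
trajectories are a single function of the running coupling at a calculable scale.
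We determine this function through relative order $\alpha_s$. In a heavy meson
the unpolarized and polarized distributions both rise at small $x$. The polarized
intercept follows from the unpolarized one on multiplying the quark mass by
${\rm e}=2.718\ldots$
\end{abstract}

\section{Light-Cone Dynamics and Quark Exchange}

At large $N$ the small-$x$ limit of a quark distribution measures the intercept of
a meson Regge trajectory. It therefore ties the high Fock components of a
light-cone wavefunction to the hadron spectrum. For light quarks the intercept is
a strong-coupling quantity, but for heavy quarks one may hope to calculate it.

Antonuccio, Brodsky and Dalley \cite{abd} showed that finiteness of the light-cone
energy links neighboring Fock sectors when a quark has small $x$. They solved
these `ladder relations' at tree level for a quark of mass $m$ with a transverse
cut-off $\Lambda^\perp\ll m$. For the unpolarized and polarized distributions they
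found
\be
Q\sim x^{-\lambda}\ ,\qquad \Delta Q\sim -x^{+\lambda}\ ,\qquad
\lambda=a\,\frac{(\Lambda^\perp)^2}{m^2}\ ,\qquad
a\equiv\frac{\alpha_sN}{4\pi}\ .\label{abd}
\eq
(In their normalization $a=g^2N/8\pi^2$.) These exponents depend on the cut-off,
so they are not yet the intercepts of QCD.

Without a cut-off, quark exchange produces double logarithms \cite{gglf,kl,ber}.
At fixed coupling and large $N$ these sum to a branch point at angular momentum
$2\sqrt a$, common to $Q$ and $\Delta Q$. Asymptotic freedom resolves the cut into
poles \cite{poles}. Existing calculations of the intercepts with a running coupling
either depend on an infrared cut-off \cite{egt} or use a perturbative kernel for
massless quarks at $t=0$ \cite{god}. The closest controlled result is that of
McGuigan and Thorn \cite{mt}. For massless quarks and $t\to-\infty$ they obtained,
in our notation,
\be
\alpha_n(t)\simeq2\sqrt a\left\{1-\frac12(\beta^2a)^{1/3}
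\left[\frac32\Big((n-1)\pi+\frac\delta2+\frac\pi4\Big)\right]^{2/3}\right\},
\qquad\beta=\frac{11}3\ ,\label{mt}
\eq
with $n=1,2,\ldots$ The phase $\delta$ was conjectured to be $\pi$.

In this paper we shall calculate the vector $(+)$ and axial $(-)$ trajectories for
arbitrary quark masses, in the form
\be
\alpha_n^\pm(t)=\Omega_n\big(a(M_\pm)\big)\,\big[1+O(a^{3/2})\big]\ .\label{main}
\eq
The scales $M_\pm(t,m_1,m_2)$ are given in (\ref{M}) and must be large compared
with $\Lambda_{\rm QCD}$. If one quark is heavy this includes the point $t=0$.
The function $\Omega_n$ is determined by the differential equation (\ref{ode}).
Its expansion (\ref{omega}) fixes $\delta$ and adds four further orders to
(\ref{mt}).

One step, the factorization in section 3, is an analysis of leading momentum
regions of the kind customary in perturbative QCD. We do not claim for it the
rigor of a graph-by-graph subtraction proof. The remaining steps are explicit
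algebra and the analysis of an ordinary differential equation.

\section{Ladder Relations at Finite Mass.}

We work at $N=\infty$ with a fixed number of flavors, so there are no sea quarks
and the two signatures are degenerate. Let $f_{\sigma\lambda}$ be the wavefunction
for a slow quark of helicity $\sigma$ and transverse momentum ${\bf k}$, next to a
gluon of helicity $\lambda$ and longitudinal momentum $k_1^+$. Let $f_\lambda$ be
the wavefunction in which the pair is replaced by one quark. Put
$\kappa=k^1+{\rm i}k^2$ and $r=(a/\pi k_1^+)^{1/2}$. At tree level, eqs.~(19) and
(20) of ref.~\cite{abd} read
\begin{align}
mf_{-+}+\kappa f_{++}&=rf_+\ , & mf_{++}-\bar\kappa f_{-+}&=0\ ,\nonumber\\
mf_{+-}-\bar\kappa f_{--}&=-rf_-\ , & mf_{--}+\kappa f_{+-}&=0\ .
\end{align}
For any ratio $|{\bf k}|/m$ their solution is
\be
(f_{++},f_{-+})=\frac{r\,(\bar\kappa,\,m)}{{\bf k}^2+m^2}\,f_+\ ,\qquad
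(f_{--},f_{+-})=\frac{r\,(\kappa,\,-m)}{{\bf k}^2+m^2}\,f_-\ .\label{sol}
\eq

To obtain whole trajectories, we let the operator that measures the quark transfer
a transverse momentum ${\bf q}$, with $t=-{\bf q}^2$, and change the quark mass
from $m_1$ to $m_2$. The sum and difference over helicities define $Q_+(x,t)$ and
$Q_-(x,t)$, which reduce to $Q$ and $\Delta Q$ in the forward, flavor-diagonal
case. The overlap of two solutions (\ref{sol}) shows that one rung turns a
distribution $Q_\pm(x')$ into $\lambda_\pm\int_x dx'\,Q_\pm(x')/x'$, where
\be
\lambda_\pm=a\int^{\Lambda^\perp}\frac{d^2{\bf k}}{\pi}\,
\frac{{\bf k}\cdot({\bf k}+{\bf q})\pm m_1m_2}
{({\bf k}^2+m_1^2)\,(({\bf k}+{\bf q})^2+m_2^2)}\ .\label{rung}
\eq
A term in ${\bf k}\times{\bf q}$ has integrated to zero. For ${\bf q}=0$,
$m_1=m_2=m$ and $\Lambda^\perp\ll m$ we recover $\lambda_\pm=\pm\lambda$, as in
(\ref{abd}).

For large $\Lambda^\perp$, we combine the denominators with a Feynman parameter
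$u$ and shift the integration variable to ${\bf l}$. The numerator becomes
${\bf l}^2+u(1-u)t\pm m_1m_2$, so that
$\lambda_\pm=a\ln[(\Lambda^\perp)^2/M_\pm^2]$ with
\begin{align}
\ln M_\pm^2&=\int_0^1du\left[1+\ln\Delta-\frac{u(1-u)t\pm m_1m_2}{\Delta}\right],
\label{M}\\
\Delta&=um_1^2+(1-u)m_2^2-u(1-u)t\ .\nonumber
\end{align}
For massless quarks $M_\pm^2=-t$. Two other special cases are
\begin{align}
t=0:&\qquad \ln M_\pm=\frac{m_1\ln m_1\pm m_2\ln m_2}{m_1\pm m_2}\ ,\label{M0}\\
m_1=m_2=m:&\qquad \ln\frac{M_\pm^2}{m^2}=v^{\mp1}\ln\frac{v+1}{v-1}\ ,
\qquad v=\sqrt{1-\frac{4m^2}t}\ .\label{Mt}
\end{align}
Near the forward direction (\ref{Mt}) gives
\be
\ln\frac{M_+^2}{m^2}=-\frac t{2m^2}+\cdots\ ,\qquad
\ln\frac{M_-^2}{m^2}=2-\frac t{6m^2}+\cdots\ .\label{Mf}
\eq
These expressions continue to positive $t$ below threshold, from which we shall
keep a finite distance.\footnote{The threshold provides a check of the
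normalization. As $t\to4m^2$, eq.~(\ref{M}) gives
$\lambda_+\simeq C_F\alpha_sm/\sqrt{4m^2-t}$ with $C_F=N/2$. Equating this to $J$
gives the Balmer formula for the nodeless triplet states with $J=L+1$.}

We now replace the cut-off by dimensional regularization in $4-2\ep$ dimensions.
Let
\be
A(\w)=\int_0^1dx\,x^{\w-1}Q_\pm(x,t)
\eq
be the bare helicity-conserving matrix element in an on-shell quark. Away from the
forward, flavor-diagonal case we divide it by the vector form factor. This factor
is independent of $\w$ and removes the infrared divergences of the external
quarks. A pole of $A$ at $\w=\alpha(t)$ is a Regge pole.

The quark masses are understood as pole masses. We shall scale them together with
$\sqrt{-t}$, so that $M=M_\pm$ is the only scale. Then $A$ is a power series in
$b=a_0M^{-2\ep}$, where $a_0$ is the bare coupling. At fixed $a_0$ we define
\be
\partial\equiv\frac{\partial}{\partial\ln M^2}=-\ep\,b\frac{\partial}{\partial b}\ ,
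\qquad \partial a=-\ep a-\beta a^2-\beta_1a^3-\cdots\ ,\label{beta}
\eq
where $a=a(M)$ is the $\MS$ coupling.

The sum over gluon polarizations multiplies the divergent part of (\ref{rung}) by
$1-\ep$. The rung thus becomes $a[1/\ep+\ln(\mu^2/M^2)-1]$. At $\mu=M$ the
minimally subtracted matrix element is therefore
\be
A_R=1+a\,d(\w)+O(a^2)\ ,\qquad d(\w)=-\frac1\w+O(1)\ ,\label{d}
\eq
in every channel. In the forward unpolarized case this agrees with the known
heavy-quark matching function \cite{mn}.

\section{Ladder Relations to All Orders.}

The tree relation (\ref{sol}) says that the slow quark depends on the rest of the
hadron only through its parent quark. We now argue that at $N=\infty$ the
corresponding statement for distributions survives all loop corrections, including
the integral terms that were dropped in ref.~\cite{abd}.

Take $\ep$ small and positive. Each order of $A$ is analytic for ${\rm Re}\,\w>0$,
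and its singularities further left come from $x\to0$. In an expansion by regions
\cite{bs}, scaleless regions vanish. What remain are clusters of partons with
transverse momenta of order $M$ and widely different $k^+$, together with hard
partons that have the $k^+$ of one cluster and the $k^-$ of a slower one. Consider
a gap of width $y=\ln(k^+_{\rm fast}/k^+_{\rm slow})\gg1$ which the measured quark
line has crossed. The graphs simplify across this gap for three reasons.

The first is power counting. Relative to eikonal gluon emission, each passage of a
quark line across the gap costs ${\rm e}^{-y/2}$ in the amplitude, as (\ref{sol})
shows. Singularities near $\w=0$ therefore require exactly one passage in the
amplitude and one in its conjugate. Further passages and non-eikonal couplings
move the singularity a finite distance to the left. The single passage is a
massless hard process, in which a fast quark converts into gluons and a slow
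quark. Its only invariant is
$s=2k^+_{\rm fast}k^-_{\rm slow}\sim M^2{\rm e}^y$, and its transverse size is
$s^{-1/2}\ll1/M$.

The second is the separation of times. The slow and hard partons live for a
light-cone time shorter by ${\rm e}^{-y}$ than that of the fast cluster. The fast
cluster is thus frozen between the conversion and the measurement. Short-lived
fluctuations of its spectators do not involve the conversion and cancel between
real and virtual terms. The sum over unobserved fast partons sets the spectators
equal in the amplitude and its conjugate, and puts the conversion at the same
transverse point in both. Conservation of chirality and of $J_z$ in the hard
process also equates the two helicities of the fast quark. By parity, the sum and
difference over this helicity do not mix. Hence the fast cluster enters through
the same twist-two operator $O$ that defines $Q_\pm$.

The third is planarity. Slow gluons couple to fast partons through Wilson lines,
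and could correlate the slow quark with the fast spectators. The products of the
conversion form a pointlike adjoint source, whose Wilson line is a pair of
fundamental lines. The inner line continues that of the fast quark unchanged.
Gluons on the inner side therefore see the same sources as if the fast quark had
been measured directly, and they are part of the matrix element of $O$. The outer
line begins at the conversion and is contracted with the slow quark. In the
squared amplitude it completes a gauge-invariant bilinear $\bar O$ of slow quark
fields. Expectation values of singlets factorize at $N=\infty$, so the two sides
are uncorrelated.

Across any gap, the sum of graphs is consequently the product of a matrix element
of $O$, a hard factor, and a vacuum correlator of $\bar O$ with the measured
operator. The $k$-loop hard factor is $(a_0s^{-\ep})^k$ times the tree factor, up
to a function of $\ep$. The other two factors are boost covariant. The
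integral over the gap is therefore
\be
h_k\int^\infty dy\;{\rm e}^{-(\w+k\ep)y}=\frac{h_k}{\w+k\ep}+\mbox{analytic}\ ,
\qquad h_k=O(b^{k+1})\ .
\eq

Fix $k$, and subtract all gaps of this type from the matrix element of $O(\w)$ and
from the correlator $\langle\bar O(\w)O(\w)\rangle$. Call the remainders $S_k$ and
$B_k$. They are analytic at $\w=-k\ep$. Since the operator on the fast side of
every gap is the measured operator itself, restoring the gaps gives a geometric
series:
\be
A=S_k\sum_{n=0}^\infty\left(\frac{h_kB_k}{\w+k\ep}\right)^n\ ,\qquad
\frac1A=\frac1{S_k}\left(1-\frac{h_kB_k}{\w+k\ep}\right).\label{geom}
\eq
Thus $A$ has poles of arbitrarily high order, but its inverse has only simple
poles. The pole at $-k\ep$ first occurs at order $b^{k+1}$. We arrive at the
all-order ladder relation
\be
D\equiv\frac1A=\sum_{j=0}^\infty b^j\,\frac{N_j(\w,\ep)}{\Pi_j}\ ,\qquad
\Pi_j=\prod_{k=0}^{j-1}(\w+k\ep)\ .\label{P}
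\eq
Here $N_0=1$, and near $\w=\ep=0$ each $N_j$ is analytic apart from a pole in
$\ep$.

For a meson target only $S_k$ changes in (\ref{geom}). The ratio of meson and
quark matrix elements contains no gaps, and the Regge poles are the zeros of $D$
for either target.

The iteration of leading-twist subprocesses as a source of Regge behavior goes
back to ref.~\cite{egr}. The dependence on $x^{k\ep}$ of unfactorized massless
structure functions is the basis of the resummations in ref.~\cite{dkmv}. What we
shall exploit is the simple form taken by the inverse of a massive planar matrix
element.

Eq.~(\ref{P}) can be checked to all orders in the double-logarithmic
approximation, where the planar result is the sum of ladders \cite{kl}. Let
$F(\rho)$ be the moment of the distribution of quarks with
$\ln({\bf k}^2/M^2)<\rho$. Successive rungs have decreasing $x$ and increasing
energy ${\bf k}^2/x$, so that
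\be
F'(\rho)=b\,{\rm e}^{-\ep\rho}\int_0^\infty dy\;{\rm e}^{-\w y}F(\rho+y)\ ,\qquad
F(0)=1\ ,\quad F(\infty)=A\ .
\eq
The solution is $F=A\sum_j(-b\,{\rm e}^{-\ep\rho})^j/(j!\,\ep^j\Pi_j)$. At
$\rho=0$ this is (\ref{P}) with $N_j=(-1)^j/(j!\,\ep^j)$. We shall meet checks
beyond double logarithms below.

\section{Evolution in the Quark Mass.}

We now show that (\ref{P}) and renormalizability imply a second-order equation for
$D$. Call a power series in $\w$, $\ep$ and $a$ {\em regular}. Call a series in
$a$ {\em finite} if its coefficients have no pole at $\ep=0$ for fixed $\w\neq0$.

The operator $O$ is multiplicatively renormalized, so the logarithmic derivative
\be
K\equiv\frac{\partial D}{D}=\gamma(\w,a)-(\partial a)\,
\frac{\partial\ln A_R}{\partial a}\label{K}
\eq
is finite. Here $\gamma=aP_0+a^2P_1+a^3P_2+\cdots$ is the moment of the $\MS$
non-singlet splitting function. At $N=\infty$ it is the same for $Q$ and
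$\Delta Q$. The published results \cite{cfp,mvv} have the expansions
\begin{align}
P_0&=\frac1\w+\frac12+(1-2\zeta_2)\,\w+O(\w^2)\ ,\nonumber\\
P_1&=\frac1{\w^3}-\frac8{3\w^2}+\Big(\frac{142}9-2\zeta_2\Big)\frac1\w+O(1)\ ,
\label{data}\\
P_2&=\frac2{\w^5}-\frac8{\w^4}+\Big(\frac{122}3-8\zeta_2\Big)\frac1{\w^3}
+O(\w^{-2})\ ,\nonumber
\end{align}
with $\zeta_2=\pi^2/6$. At $\ep=0$ we have
\be
K=aP_0+a^2K_2+\cdots\ ,\qquad K_2=P_1+\beta d\ .
\eq

Introduce the operators
\be
\theta_r=\partial(\partial+\ep)\cdots(\partial+(r-1)\ep)\ ,\qquad
\theta_r\,b^j=(-\ep)^r\,j(j-1)\cdots(j-r+1)\,b^j\ .
\eq
The ratio $\theta_rD/D$ is finite, because it is a polynomial in $\ep$, $K$ and
the derivatives of $K$. It begins at order $a^r$ with coefficient $n_r/\Pi_r$,
where $n_r=(-\ep)^rr!\,N_r$. Hence $n_r$ has no pole in $\ep$ and is regular. At
$\ep=0$,
\be
\frac{\theta_rD}D=(\partial+K)^r\,1=a^r\prod_{i=0}^{r-1}(P_0-i\beta)+O(a^{r+1})\ .
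\label{theta}
\eq
It follows that $n_r(0,0)=1$, so $1/n_r$ is also regular.

Now let $E$ be any series in $b$ which has the pole structure (\ref{P}) and for
which $E/D$ is finite. If its first term is $b^rE_r$, then $E_r$ is finite and
$c_r=\Pi_rE_r/n_r$ is regular. The difference $E-c_r\theta_rD$ has the same two
properties and begins at order $b^{r+1}$. By induction, $E=\sum_rc_r\theta_rD$ with
regular coefficients.

We may take $E=aD$, since $a=b+O(b^2)$ with coefficients independent of $\w$. Thus
\be
a\,D=\sum_{r=1}^\infty c_r(\w,\ep)\,\theta_rD\ .\label{chi}
\eq
This has the form of the $\w$-expansion used for the pomeron \cite{ccs}. The first
coefficient is $c_1=\w/n_1$. Inserting (\ref{theta}) and comparing terms of order
$a^2$ gives
\be
c_2(\w,0)=-\frac{K_2}{P_0^2\,(P_0-\beta)}=-1+O(\w)\ .
\eq

Since $c_2$ is invertible, (\ref{chi}) can be solved for the second derivative.
Assign weight one to $\w$, $\ep$ and $\partial$, and weight two to $a$. Then
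\be
\partial^2D=(\w-\ep)\,\partial D-aD+(\mbox{terms of weight}\geq3)\,D\ .
\eq
We use this relation and its derivatives to eliminate every $\partial^nD$ with
$n\geq2$ from the right-hand side. By (\ref{beta}), moving $\partial$ past $a$
never lowers the weight. Each substitution either removes a derivative at the same
weight or raises the weight, so the process terminates at any given weight. The
result is
\be
\partial^2D-p\,\partial D+qD=0\ ,\qquad\mbox{or}\qquad
\partial K+K^2-pK+q=0\ ,\label{pq}
\eq
with regular $p$ and $q$.

It remains to find the coefficients. Write $p=p_0+ap_1+\cdots$ and
$q=q_0+aq_1+a^2q_2+\cdots$. At order $b^0$, eq.~(\ref{pq}) gives $q_0=0$. At order
$b^j$, the pole at $\w=-(j-1)\ep$ occurs only in the term
$j\ep(j\ep+p_0)N_j/\Pi_j$. Since $n_j$ is invertible, $p_0$ must equal
$-j\ep=\w-\ep$ on this line, for every $j\geq1$. A power series that vanishes on
infinitely many lines through the origin is zero. Therefore
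\be
p_0=\w-\ep\ .
\eq

To find $p_1$ we go to the critical dimension, a device used in ref.~\cite{mms}.
At $\ep=\ep_*\equiv-\beta a-\beta_1a^2-\cdots$ the coupling does not run, and
(\ref{K}) gives $K=\gamma$ and $\partial K=0$. Eq.~(\ref{pq}) becomes
\be
\gamma\,(\gamma-\w+\ep_*)=\big[a\,p_1(\w,0)+O(a^2)\big]\,\gamma-q\ ,\label{crit}
\eq
where the bracket and $q$ are regular. From (\ref{data}), the coefficients of $a^2$
and $a^3$ on the left are
\begin{align}
P_0^2-\w P_1-\beta P_0&=-\frac{553}{36}-2\zeta_2+O(\w)\ ,\label{two}\\
2P_0P_1-\w P_2-\beta P_1-\beta_1P_0&=O(1/\w)\ .\label{three}
\end{align}
The absence of a simple pole in (\ref{two}) requires $p_1(0,0)=0$. The absence of a
double pole in (\ref{three}) then requires $p_1(\w,0)=O(\w^2)$.

The other cancellations are tests of (\ref{P}). Once $p_1(0,0)=0$,
eq.~(\ref{crit}) forbids the poles $\w^{-4}$ and $\w^{-3}$ at three loops, in
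agreement with (\ref{three}). Once $p_1=O(\w^2)$, it forbids $\w^{-6}$, $\w^{-5}$
and $\w^{-4}$ at four loops. These too are absent. Indeed, the left side of
(\ref{crit}) is the combination in Velizhanin's generalized double-logarithmic
equation \cite{vel}, and it is known to be free of poles through four loops at
$N=\infty$ \cite{mruvv,dkmv}. At finite $N$ it does have poles \cite{vel,aps},
consistent with our use of planarity.

Finally we set $\ep=0$ in (\ref{pq}). The orders $a$ and $a^2$ give
\be
q_1=\w P_0\ ,\qquad q_2=\w(P_1+\beta d)-P_0^2+\beta P_0+p_1P_0\ .
\eq
By (\ref{d}) and (\ref{two}), $q_2(0)=553/36+2\zeta_2-11/3$. Up to terms of weight
five, therefore,
\begin{gather}
\partial^2D-\w\,\partial D+\big[R(\w)\,a+C\,a^2\big]D=0\ ,\label{ode}\\
R(\w)=1+\frac\w2+(1-2\zeta_2)\,\w^2\ ,\qquad C=\frac{421}{36}+2\zeta_2\ .\nonumber
\end{gather}
The polarization, the quark masses and $t$ enter only through the point $M=M_\pm$
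at which the solution is evaluated.

For ${\rm Re}\,\w>0$ and $M\to\infty$, the two solutions of (\ref{ode}) behave as
$a^{-R/\beta\w}$ and $M^{2\w}a^{R/\beta\w}$. The perturbation series for $D$
contains no power of $M$, so its sum is the first solution. This is unique up to
a factor independent of $M$, which is the renormalization constant of $O$.

\section{Regge Trajectories and Small-$x$ Distribution Functions.}

Consider first the terms of weight two in (\ref{ode}), with $a=1/\beta\tau$ and
$\tau=\ln(M^2/\Lambda_{\rm QCD}^2)$. The solution is a confluent hypergeometric
function,
\be
D\propto U\Big(-\frac1{\beta\w},\,0,\,\w\tau\Big)\ .
\eq
With $D={\rm e}^{\w\tau/2}\psi$, the condition $D=0$ at $\tau_\pm=\tau(M_\pm)$
becomes
\be
-\psi''-\frac\psi{\beta\tau}=-\frac{\w^2}4\,\psi\ ,\qquad
\psi(\tau_\pm)=\psi(\infty)=0\ .\label{schr}
\eq
This is the $S$-wave Coulomb problem with a hard core. The core, supplied by the
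quark mass or the momentum transfer, keeps $\psi$ out of the strong-coupling
region.

The problem is self-adjoint, so all zeros with ${\rm Re}\,\w>0$ are real. The
Coulomb tail binds infinitely many levels $\w_1>\w_2>\cdots>0$. Comparison with the
minimum of the potential, and with the problem without a core, gives
$\w_n<\min(2\sqrt a,\,1/n\beta)$. Differentiating the equation in $\w$ gives
$(\psi\,\psi_\w'-\psi'\psi_\w)'=\w\psi^2/2$, where
$\psi_\w=\partial\psi/\partial\w$. At a zero this integrates to
\be
\psi'(\tau_\pm)\,\psi_\w(\tau_\pm)=\frac\w2\int_{\tau_\pm}^\infty d\tau\,\psi^2>0\ .
\label{simple}
\eq
Every zero is therefore simple, and the singularities of $A$ are simple poles.

We now restore all the terms in (\ref{ode}) and denote the $n$th zero by
$\Omega_n(a)$, where from here on $a=a(M_\pm)$. At fixed $n$ we have
$\w=O(\sqrt a)$ and $\partial=O(\sqrt a)$. Terms of weight five thus shift
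$\w^2$ by $O(a^{5/2})$, which establishes (\ref{main}).

To expand $\Omega_n$, put $\eta=(\beta^2a/R)^{1/3}$ and
$\tau-\tau_\pm=\eta w/\beta a$. The running coupling is then $a/(1+\eta w)$.
Two-loop running and the variation of the term $Ca^2$ affect $\w$ only at relative
order $a^{4/3}$. The equation becomes
\begin{gather}
-\frac{d^2\psi}{dw^2}+W\psi={\cal E}\psi\ ,\qquad
W=w-\eta w^2+\eta^2w^3-\cdots\ ,\qquad\psi(0)=0\ ,\\
\frac{\w^2}4=aR\,(1-\eta\,{\cal E})+Ca^2\ .\label{quant}
\end{gather}
At $\eta=0$ the eigenvalue is $z_n$, where ${\rm Ai}(-z_n)=0$ and
$z_1=2.338\ldots$ The corrections follow from the hypervirial identities, valid for
$j\geq1$,
\be
2j\,\langle w^{j-1}({\cal E}-W)\rangle-\langle w^jW'\rangle
+\tfrac12\,j(j-1)(j-2)\,\langle w^{j-3}\rangle=0\ .
\eq
For $W=w$ these give
\be
\langle w\rangle=\frac23z_n\ ,\qquad\langle w^2\rangle=\frac8{15}z_n^2\ ,\qquad
\langle w^3\rangle=\frac{16}{35}z_n^3+\frac37\ .
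\eq
For $W=w+gw^2$, the identities with $j=1,2$ give
$d\langle w^2\rangle/dg=-\frac65\langle w^3\rangle$ at $g=0$. Since
$d{\cal E}/dg=\langle w^2\rangle$, the second-order shift is
$-\frac35g^2\langle w^3\rangle$. Adding the first-order effect of $\eta^2w^3$,
\be
{\cal E}=z_n-\frac8{15}z_n^2\,\eta
+\Big(\frac{32}{175}z_n^3+\frac6{35}\Big)\eta^2+O(\eta^3)\ .
\eq

Let $X=\w/2\sqrt a$ and $\xi_n=z_n(\beta^2a)^{1/3}$. Up to $O(a^{7/6})$,
eq.~(\ref{quant}) reads
\be
X^2=1-\xi_n+\sqrt a\,X+\frac8{15}\xi_n^2-\frac23\xi_n\sqrt a-\frac{32}{175}\xi_n^3
+\Big(4-8\zeta_2+C-\frac{6\beta^2}{35}\Big)a\ .
\eq
Solving for $X$, we obtain
\begin{align}
\Omega_n(a)=2\sqrt a\,\bigg[1&-\frac{\xi_n}2+\frac{\sqrt a}2
+\frac{17}{120}\,\xi_n^2-\frac{\xi_n\sqrt a}3\nonumber\\
&-\frac{173}{8400}\,\xi_n^3+\Big(\frac{8593}{1260}-\frac{\pi^2}2\Big)a
+O(a^{7/6})\bigg]\ .\label{omega}
\end{align}
For massless quarks, the semiclassical value $z_n\simeq[3\pi(4n-1)/8]^{2/3}$ turns
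the first two terms into (\ref{mt}) with $\delta=\pi$. This confirms the conjecture
of ref.~\cite{mt}, whose Bethe--Salpeter derivation is independent of ours. A
constant rescaling of the argument of $a$ first affects (\ref{omega}) at relative
order $a$. The last terms shown are thus the ones needed to express the
trajectories in terms of $\Lambda_{\MS}$.

We turn to the forward distributions of heavy $S$-wave quarkonium with helicity
$+1$. It is convenient to renormalize $O$ by dividing it by the unpolarized matrix
element in a reference quark of mass $\mu$. At lowest order $\mu$ then plays the
role of $\Lambda^\perp$ in (\ref{rung}). Another scheme would multiply the moments
by a function independent of $m$, which cannot move the poles we have found.

At leading order the gap-free ratio of meson and quark matrix elements is the
moment of the valence distribution. Hence
\be
\int_0^1dx\,x^{\w-1}Q_\pm(x,\mu)=\langle x^{\w-1}\rangle_{\rm val}\,
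\frac{D(\w,\mu)}{D(\w,M_\pm)}\ .
\eq
The rightmost pole controls the limit $x\to0$. Its residue at leading order follows
from (\ref{simple}):
\be
Q_\pm(x\to0)\simeq\langle x^{\w-1}\rangle_{\rm val}\,
\frac{2\,\psi(\tau(\mu))\,\psi'(\tau_\pm)}{\w\int_{\tau_\pm}^\infty d\tau\,\psi^2}
\left(\frac{\mu}{xM_\pm}\right)^{\w},\qquad\w=\alpha_1^\pm(0)\ .\label{Q}
\eq
The ground state has no node, so the coefficient is positive for all $\mu>M_\pm$.

By (\ref{Mf}), the scales at $t=0$ are $M_+=m$ and $M_-={\rm e}\,m$. In place of
(\ref{abd}) we therefore find, for $\mu>{\rm e}\,m$,
\be
Q\sim x^{-\Omega_1(a(m))}\ ,\qquad
\Delta Q\sim+\,x^{-\Omega_1(a({\rm e}m))}\ .\label{result}
\eq
The polarized distribution is positive and rises. The negative, vanishing behavior
in (\ref{abd}) belongs to the region $|{\bf k}|\ll m$, where every rung flips the
helicity. Without the cut-off, helicity flip supplies only the constant $2$ in
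(\ref{Mf}).

The asymmetry still vanishes, as $\Delta Q/Q\sim x^\sigma$ with
$\sigma=\alpha_1^+(0)-\alpha_1^-(0)$. Differentiating (\ref{omega}) gives
\be
\sigma=\frac{22}3\,a^{3/2}\Big[1-\frac56\,\xi_1+O(\sqrt a)\Big]\ .\label{sigma}
\eq
The same derivative governs the slopes at $t=0$. From (\ref{Mf}), up to relative
corrections of order $\sqrt a$,
\be
\alpha_1^+(0)-\alpha_1^-(0)=4m^2\,\frac{d\alpha_1^+}{dt}
=12m^2\,\frac{d\alpha_1^-}{dt}\ .\label{slopes}
\eq
For one heavy and one massless quark, (\ref{M0}) gives $M_+=M_-=m$. To the accuracy
of (\ref{main}), the vector and axial heavy-light intercepts then coincide with
each other and with the vector intercept of quarkonium.

\section{Conclusions.}

At large $N$ the ladder relations have an all-order form: the inverse of the bare
moment has only simple poles near $\w=0$. Together with renormalizability, this
reduces the Regge problem to a second-order equation. Its coefficients through
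weight four are fixed by known splitting functions and one tree-level rung.

The resulting trajectories (\ref{main}), (\ref{omega}) contain no cut-off and no
parameters beyond the quark masses and $\Lambda_{\MS}$. They cover heavy quarkonium
and heavy-light mesons at $t=0$, as well as light mesons at large $-t$. The
heavy-quark intercepts are positive and decrease only as $(\ln m)^{-1/2}$. They
cannot be obtained by linear extrapolation from the bound states.

The results are statements of resummed perturbation theory and rest on the region
analysis of section 3. We have not calculated corrections in powers of
$\Lambda_{\rm QCD}/M_\pm$. At finite $N$ the color argument fails, and sea quarks
add a pomeron contribution to the singlet distribution.

The expansion (\ref{omega}) is also of little numerical use for physical quarks,
since $\xi_1$ is about $2$ at $a=0.05$. One should then solve (\ref{ode}) directly,
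for its corrections go in powers of $\sqrt a$. Neighboring poles are separated by
$O(a^{5/6})$, so the leading one dominates only when $\ln(1/x)\gg a^{-5/6}$. At
larger $x$ the full ratio $D(\w,\mu)/D(\w,M_\pm)$ is needed.

\end{document}
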